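\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\U}{\mathrm{U}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ai}[1]{\langle #1\rangle}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tiles}{tiles}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\DTR}{DTR}

\title{Dyck tilings, unordered trees, and the number of tiles}
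\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lower path of a cover-inclusive Dyck tiling encodes a plane tree. Kim, M\'esz\'aros, Panova, and Wilson conjectured that, for a fixed lower path, the distribution of the number of tiles does not depend on how this tree is embedded in the plane. We prove the conjecture by an explicit formula, which also counts the tiles starting in even and odd columns separately, and we give a $q$-analog of their theorem on discrepancy and descents. We then allow the weights of area, tiles, and discrepancy to depend arbitrarily on the height of the lower path, and determine exactly when the total weight is independent of the embedding.
\end{abstract}

\section{Introduction}

Cover-inclusive Dyck tilings come from the work of Kenyon and Wilson on the double-dimer model \cite{KW} and of Shigechi and Zinn-Justin on Kazhdan--Lusztig polynomials \cite{SZJ}. Kim, M\'esz\'aros, Panova, and Wilson \cite{KMPW} matched the tilings above a fixed path with the linear extensions of a tree. They obtained enumeration formulas for two statistics, both insensitive to the plane embedding of the tree, and conjectured that the number of tiles is a third statistic with this property. Later papers have extended the bijections and the hook-length formula in several directions \cite{JVK,Shi17,Shi24}, but to our knowledge the conjecture has remained open.

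We prove it in a stronger form, and then classify the weights with this property in a family that contains all three statistics. Our proofs use commuting transfer matrices and are not bijective.

\subsection{Background}

A \textbf{Dyck path} $\lambda$ of order $n$ goes from $(0,0)$ to $(2n,0)$ by steps $\U=(1,1)$ and $\rD=(1,-1)$ without going below the axis. Its height in column $k$ is $\lambda_k$, and step $k$ joins columns $k-1$ and $k$. A \textbf{chord} $c$ is an up step $\ell_c$ together with its matching down step $r_c$. The \textbf{level} $h(c)=\lambda_{\ell_c-1}$ is the number of other chords that enclose $c$. The chords form a forest poset $P_\lambda$, in which $c\leq c'$ when $c'$ is nested in $c$. Adding a root $\hat0$ below everything gives the tree $\hat P_\lambda$.

If a Dyck path $\mu$ of order $n$ lies weakly above $\lambda$, the region between them is a skew shape $\lambda/\mu$, with $(\mu_k-\lambda_k)/2$ boxes centered in column $k$. A \textbf{Dyck tile} is a ribbon whose box centers are the vertices of a translated Dyck path, possibly of order $0$. A tiling of $\lambda/\mu$ by Dyck tiles is \textbf{cover-inclusive} if, whenever a box of one tile lies straight above a box of another, every column of the upper tile is a column of the lower tile. Let $\D(\lambda,*)$ be the set of these tilings, with $\lambda$ fixed and $\mu$ arbitrary.

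For such a tiling $T$, let $\area(T)$ and $\tiles(T)$ be the numbers of boxes and tiles, and let $\art=(\area+\tiles)/2$. The discrepancy $\dis(T)$ is half the number of steps at which $\lambda$ and $\mu$ differ. With $[n]=1+q+\dots+q^{n-1}$, the two formulas of \cite[Theorems 1.1 and 1.2]{KMPW} are
\begin{align}
\sum_{T\in\D(\lambda,*)}q^{\art(T)}&=\frac{[1][2]\cdots[n]}{\prod_{c\in P_\lambda}[\#\{c':c'\geq c\}]},\label{hook}\\
\sum_{T\in\D(\lambda,*)}z^{\dis(T)}&=\sum_{\sigma}z^{\des(\sigma)}.\label{des}
\end{align}
The first was conjectured in \cite{KW} and first proved by Kim \cite{Kim}. In the second, $\sigma$ runs over the \textbf{linear extensions} of $P_\lambda$. Such an extension lists the chords as $c_1,\dots,c_n$, each before those nested in it. We write $\ell_i,r_i$ for the steps of $c_i$, and $\DES(\sigma)=\{i:\ell_i>\ell_{i+1}\}$ for the set of descents, whose size is $\des(\sigma)$.

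\subsection{Invariant statistics on Dyck tilings}

A weight $W$ on tilings is \textbf{invariant} if $\sum_{T\in\D(\lambda,*)}W(T)$ depends only on the isomorphism type of $P_\lambda$. A statistic is invariant if its distribution on $\D(\lambda,*)$ has this property. The statistic $\art$ is invariant by \eqref{hook}, and $\dis$ is invariant by \eqref{des} and Stanley's theory of $P$-partitions \cite{Sta}. Conjecture~1.3 of \cite{KMPW} asserts that $\tiles$ is invariant.

The \textbf{level} of a tile is the height of $\lambda$ in the tile's leftmost column. Let $\even(T)$ and $\odd(T)$ count the tiles of even and odd level. Equivalently, they count the tiles that start in even and odd columns.

\begin{theorem}\label{thm:tiles}
Let $s,t>0$ with $st>1$, and put $\theta_k=s^{\lfloor k/2\rfloor}t^{\lceil k/2\rceil}$. For every Dyck path $\lambda$,
\[
\sum_{T\in\D(\lambda,*)}s^{\even(T)}t^{\odd(T)}
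=\sum_{\pi}\frac{1}{\theta_1\theta_2\cdots\theta_{\pi(\hat0)-1}}\prod_{v\in\hat P_\lambda}\bigl(\theta_{\pi(v)-1}-\theta_{\pi(v)}^{-1}\bigr),
\]
where $\pi$ runs over the strictly order-reversing maps $\hat P_\lambda\to\{1,2,\dots\}$ such that $\pi(v)$ has the parity of the distance from $\hat0$ to $v$. In particular, for $t>1$,
\[
\sum_{T\in\D(\lambda,*)}t^{\tiles(T)}=\sum_\pi t^{-\binom{\pi(\hat0)}{2}}\prod_{v\in\hat P_\lambda}\bigl(t^{\pi(v)-1}-t^{-\pi(v)}\bigr).
\]
Hence the pair $(\even,\odd)$ is invariant, and so is $\tiles$.
\end{theorem}

For example, $\U\U\rD\rD\U\rD\U\rD$ and $\U\rD\U\U\rD\rD\U\rD$ both give the polynomial
\[1+3s+2st+s^2+3s^2t+s^2t^2+s^3t^2.\]

To state the other results, we split the statistics by level. A tile \textbf{covers} a chord $c$ if it meets all of the columns $\ell_c-1,\dots,r_c$. For $h\geq0$ define
\begin{itemize}
\item $\tiles_h(T)$, the number of tiles of level $h$;
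\item $\dis_h(T)$, half the number of steps of level-$h$ chords at which $\lambda$ and $\mu$ differ;
\item $\cov_h(T)$, the number of pairs consisting of a tile and a level-$h$ chord that it covers.
\end{itemize}
Summing over $h$ gives $\tiles$, $\dis$, and $(\area-\tiles)/2$. The number of boxes in the columns where $\lambda$ has height $h$ is $\tiles_h+\cov_h+\cov_{h-1}$, with $\cov_{-1}=0$.

For a tiling $T$ and a linear extension $\sigma$, set
\begin{align*}
\res(T)&=\tfrac12\bigl(\tiles(T)-\dis(T)\bigr)+\sum_h h\dis_h(T),\\
\res(\sigma)&=\sum_{i\in\DES(\sigma)}\#\{j<i:\ \ell_j<\ell_i\text{ and }r_j>r_{i+1}\}.
\end{align*}
When $P_\lambda$ is an antichain, $\res(\sigma)$ is the permutation statistic of Clarke, Steingr\'{\i}msson, and Zeng \cite{CSZ}. The next theorem refines \eqref{des} and evaluates both sides.

\begin{theorem}\label{thm:res}
For $z>0$, $q>1$, and every Dyck path $\lambda$,
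\begin{align*}
\sum_{T\in\D(\lambda,*)}z^{\dis(T)}q^{\res(T)}&=\sum_\sigma z^{\des(\sigma)}q^{\res(\sigma)}\\
&=\sum_{m\geq0}\frac{z^m(1-zq^{-2m-2})}{q^{m(m+1)}}\sum_{\pi}\prod_{c\in P_\lambda}\bigl(q^{\pi(c)}-zq^{h(c)-\pi(c)-1}\bigr),
\end{align*}
where $\pi$ runs over the weakly order-reversing maps $P_\lambda\to\{0,\dots,m\}$. Hence the pair $(\dis,\res)$ is invariant.
\end{theorem}

At $q=1$ the last expression is Stanley's formula for the descent polynomial in terms of the order polynomial \cite{Sta}. For antichains, both theorems concern the $q$-Eulerian polynomials of Williams \cite{Wil}, which are moments of $q$-Laguerre polynomials and have known explicit formulas \cite{Cor,KSZ}.

It was observed in \cite{KMPW} that $\area$ is not invariant, and that no two of $\art$, $\tiles$, $\dis$ are jointly invariant. Our last theorem locates the exact boundary. Given positive reals $u_h,t_h,w_h$ for $h\geq0$, let
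\begin{equation}\label{W}
W(T)=\prod_{h\geq0}u_h^{\cov_h(T)}\,t_h^{\tiles_h(T)}\,w_h^{\dis_h(T)},\qquad q_h=t_ht_{h+1},\qquad z_h=t_hw_h.
\end{equation}

\begin{theorem}\label{thm:class}
The weight $W$ is invariant if and only if $u_h=u$ and $q_h=q$ are independent of $h$ and one of the following holds:
\begin{enumerate}
\item[(i)] $u=1$, and $z_{h+1}\in\{qz_h,\ q/z_h\}$ for each $h\geq0$;
\item[(ii)] $q=u^2$, $z_0\in\{u,\ 1/u\}$, and $z_h=u$ for each $h\geq1$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:tiles} and~\ref{thm:res} are the cases of (i) in which the same choice is made at every level, while \eqref{hook} belongs to (ii). The split by parity in Theorem~\ref{thm:tiles} is the finest possible: $\prod_h t_h^{\tiles_h}$ is invariant exactly when $t_{h+2}=t_h$ for all $h$.

\begin{corollary}\label{cor:linear}
A real linear combination of $\area$, $\tiles$, and $\dis$ is invariant if and only if it is a multiple of $\art$, of $\tiles$, or of $\dis$.
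\end{corollary}

In \S\ref{sec:transfer} we set up the transfer matrices, and in \S\ref{sec:commute} we show that they commute in case (i), which already settles the conjecture. The formulas are proved in \S\ref{sec:formulas} and \S\ref{sec:res}, and the classification in \S\ref{sec:class}.

\section{Transfer matrices}\label{sec:transfer}

A \textbf{configuration} on a Dyck path $\lambda$ of order $n$ consists of nonnegative integers $d_0,\dots,d_{2n}$ and a weakly order-preserving map $g:P_\lambda\to\{0,1,\dots\}$ such that
\begin{itemize}
\item $d_{k-1}-d_k\in\{0,1\}$ if step $k$ is up, and $d_k-d_{k-1}\in\{0,1\}$ if step $k$ is down;
\item $g_c\leq d_k$ whenever $\ell_c-1\leq k\leq r_c$.
\end{itemize}
We use the following known encoding of tilings by the tree labelings of Lascoux and Sch\"utzenberger \cite{LS}.

\begin{proposition}[{\cite[Section 4]{SZJ}; see \cite[Proposition 4.1]{KMPW}}]\label{prop:encode}
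In a cover-inclusive Dyck tiling, each tile has the shape of the part of $\lambda$ beneath it. Let $d_k=(\mu_k-\lambda_k)/2$, and let $g_c$ be the number of tiles covering $c$. Then $T\mapsto(d,g)$ is a bijection from $\D(\lambda,*)$ to the configurations on $\lambda$ with $d_0=d_{2n}=0$.
\end{proposition}

For a chord $c$ with steps $\ell$ and $r$, put
\[
\delta_c=(d_{\ell-1}-d_\ell)+(d_r-d_{r-1}),\qquad \eta_c=(d_\ell-g_c)+(d_{r-1}-g_c).
\]
From now on we write $p_h=\sqrt{q_h}$ and $a_h=\sqrt{z_h}$.

\begin{lemma}\label{lem:local}
The weight \eqref{W} is $W(T)=\prod_{c\in P_\lambda}u_{h(c)}^{g_c}\,p_{h(c)}^{\eta_c}\,a_{h(c)}^{\delta_c}$.
\end{lemma}

\begin{proof}
The number $\delta_c$ counts the steps of $c$ at which $\lambda$ and $\mu$ differ. So a chord $c$ of level $h$ contributes $g_c$ to $\cov_h$ and $\delta_c/2$ to $\dis_h$.

To count tiles we count their ends. Both ends of a tile of level $h$ lie in columns where $\lambda$ has height $h$. If step $k$ belongs to $c$, then exactly $g_c$ tiles meet both columns $k-1$ and $k$. Hence $d_{k-1}-g_c$ tiles have their right end in column $k-1$, and $d_k-g_c$ tiles have their left end in column $k$. As $d_0=d_{2n}=0$, this counts each end once. The two steps of $c$ thus account for $\eta_c$ ends at height $h+1$ and $\eta_c+\delta_c$ ends at height $h$. The total contribution of $c$ to $W$ is
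\[u_h^{g_c}\,t_{h+1}^{\eta_c/2}\,t_h^{(\eta_c+\delta_c)/2}\,w_h^{\delta_c/2}=u_h^{g_c}p_h^{\eta_c}a_h^{\delta_c}.\qedhere\]
\end{proof}

We now let $d_0$ and $d_{2n}$ vary, an idea that Kim used for the $\art$ statistic in his truncated Dyck tilings \cite[Section 3]{Kim}. For $h\geq0$, let $M^h_\lambda$ be the matrix, indexed by $i,j\geq0$, whose $(i,j)$ entry is the sum of
\[\prod_{c\in P_\lambda}u_{h+h(c)}^{g_c}\,p_{h+h(c)}^{\eta_c}\,a_{h+h(c)}^{\delta_c}\]
over the configurations with $d_0=i$ and $d_{2n}=j$. Then
\begin{equation}\label{corner}
\sum_{T\in\D(\lambda,*)}W(T)=(M^0_\lambda)_{00}.
\end{equation}
All our matrices have finite bandwidth, meaning that $|i-j|$ is bounded on the nonzero entries. We identify a matrix $M$ with the series $M(x,y)=\sum M_{ij}x^iy^j$, and write $*$ for the matrix product. Powers of a matrix and polynomials in a matrix are always taken with respect to $*$. The identity matrix is $\one=1/(1-xy)$.

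\begin{lemma}\label{lem:rec}
We have $M^h_\varnothing=\one$, $M^h_{\lambda\nu}=M^h_\lambda*M^h_\nu$, and
\begin{equation}\label{rec}
M^h_{\U\nu\rD}(x,y)=\frac{(1+a_hx)(1+a_hy)}{1-\omega xy}\,M^{h+1}_\nu(p_hx,p_hy),\qquad \omega=\prod_{c\in P_{\U\nu\rD}}u_{h+h(c)}.
\end{equation}
\end{lemma}

\begin{proof}
The first two statements follow from the definition. Consider a configuration on $\U\nu\rD$ whose outer chord has label $g$. Delete the outer chord and the two outer columns, and subtract $g$ from all remaining numbers. This gives a configuration on $\nu$, with end values $i'$ and $j'$ say, and does not change $\eta$ or $\delta$ on the chords of $\nu$. The original end values are $i'+g+\varepsilon$ and $j'+g+\varepsilon'$ with $\varepsilon,\varepsilon'\in\{0,1\}$. The configuration on $\nu$ and the numbers $g,\varepsilon,\varepsilon'$ can be chosen independently, and the original weight is $\omega^gp_h^{i'+j'}a_h^{\varepsilon+\varepsilon'}$ times the weight on $\nu$. Summing gives \eqref{rec}.
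\end{proof}

\section{Commuting matrices}\label{sec:commute}

Fix $q=p^2$ with $p>0$, and write $(x;q)_k=\prod_{j=0}^{k-1}(1-q^jx)$. For $a>0$ define
\[
\Phi_a(M)=\frac{(1+ax)(1+ay)}{1-xy}\,M(px,py),\qquad
E^a_k=\frac{(-ax;q)_k\,(-ay;q)_k}{(xy;q)_{k+1}}.
\]
Then $E^a_0=\one$ and
\begin{equation}\label{shift}
\Phi_a(E^{pa}_k)=E^a_{k+1}.
\end{equation}
The matrix $J_a=E^a_1$ is symmetric and tridiagonal, with
\[(J_a)_{ii}=[i+1]+a^2[i],\qquad (J_a)_{i,i+1}=a[i+1].\]
Up to normalization, it is the Jacobi matrix of the Al-Salam--Chihara $q$-Laguerre polynomials studied in \cite{KSZ}.

\begin{lemma}\label{lem:key}
For $k\geq0$,
\[q^k\,J_a*E^a_k=[k+1]\,E^a_{k+1}-[k](1-a^2q^k)\,E^a_k.\]
\end{lemma}

\begin{proof}
The entries are polynomials in $q$, so we may assume $q\neq1$. The entries of $J_a$ give
\[
(J_a*M)(x,y)=(1+ax)\,\frac{(a+x)M(x,y)-(a+qx)M(qx,y)}{(1-q)x}.
\]
With $Q=q^k$ we have the following quotients of series:
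\[
\frac{E^a_k(qx,y)}{E^a_k(x,y)}=\frac{(1+aQx)(1-xy)}{(1+ax)(1-qQxy)},\qquad
\frac{E^a_{k+1}(x,y)}{E^a_k(x,y)}=\frac{(1+aQx)(1+aQy)}{1-qQxy}.
\]
The lemma is therefore equivalent to
\begin{multline*}
(1+ax)(a+x)(1-qQxy)-(a+qx)(1+aQx)(1-xy)\\
=\frac{x}{Q}\Bigl((1-qQ)(1+aQx)(1+aQy)-(1-Q)(1-a^2Q)(1-qQxy)\Bigr).
\end{multline*}
Both sides expand to
\[x\bigl(1+a^2-q-a^2Q+a(1-qQ)(x+y)+(q+a^2Q-qQ-a^2qQ)xy\bigr).\qedhere\]
\end{proof}

By Lemma~\ref{lem:key}, $E^a_k$ is a polynomial of degree exactly $k$ in $J_a$. The $E^a_k$ thus form a basis of the commutative algebra $\A_a=\mathbb R[J_a]$, and \eqref{shift} shows that
\begin{equation}\label{closed}
\Phi_a(\A_{pa})\subseteq\A_a.
\end{equation}
Moreover,
\begin{equation}\label{flip}
\frac{J_a-\one}{a}=\frac{x+y+(a+q/a)xy}{(1-xy)(1-qxy)}
\end{equation}
is unchanged by $a\mapsto q/a$, so $\A_a=\A_{q/a}$.

\begin{proposition}\label{prop:commute}
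Suppose that $u_h=1$, $q_h=q$, and $z_{h+1}\in\{qz_h,q/z_h\}$ for all $h$. Then $M^h_\lambda$ lies in $\A_{a_h}$ and depends on $\lambda$ only through the isomorphism type of $P_\lambda$. In particular $W$ is invariant.
\end{proposition}

\begin{proof}
The number $a_{h+1}$ is $pa_h$ or $q/(pa_h)$, so in both cases $\A_{a_{h+1}}=\A_{pa_h}$. We use induction on the order of $\lambda$, for all $h$ at once. The empty path is trivial. Otherwise write $\lambda=\U\nu_1\rD\cdots\U\nu_r\rD$ with Dyck paths $\nu_i$. By Lemma~\ref{lem:rec},
\[M^h_\lambda=\Phi_{a_h}(M^{h+1}_{\nu_1})*\dots*\Phi_{a_h}(M^{h+1}_{\nu_r}).\]
By induction and \eqref{closed}, the $i$th factor lies in $\A_{a_h}$ and depends only on the isomorphism type of $P_{\nu_i}$. Since $\A_{a_h}$ is commutative, the order of the factors is irrelevant. The last statement follows from \eqref{corner}.
\end{proof}

The weight $t^{\tiles}$ has $u_h=1$, $q_h=t^2$, and $z_h=t$, so Proposition~\ref{prop:commute} proves the conjecture of \cite{KMPW}. It also gives a finite procedure for the generating function: compute $M^0_\lambda$ recursively in the bases $E^a_k$, using Lemma~\ref{lem:key}, \eqref{shift}, and \eqref{flip}, and add up the coefficients.

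\section{Order-reversing labelings}\label{sec:formulas}

In this section $q>1$. The matrix $J_a^k$ has bandwidth exactly $k$, so $\A_a$ is a polynomial ring. Let $M\mapsto\widehat M(\zeta)$ be the algebra homomorphism from $\A_a$ to Laurent polynomials given by
\[\widehat{J_a}(\zeta)=\frac{(1-a\zeta)(1-a/\zeta)}{1-q}.\]
It sends the matrix \eqref{flip} to $(a+q/a-\zeta-1/\zeta)/(1-q)$, so $a$ and $q/a$ define the same homomorphism. Lemma~\ref{lem:key} and induction give
\begin{equation}\label{Ehat}
\widehat{E^a_k}(\zeta)=\frac{(a\zeta;q)_k\,(a/\zeta;q)_k}{(q;q)_k}.
\end{equation}
The next lemma says that, up to a constant factor, $\Phi_a$ is a right inverse of the Askey--Wilson divided difference operator \cite{AW}.

\begin{lemma}\label{lem:diff}
If $M\in\A_{pa}$ and $N=\Phi_a(M)$, then $\widehat N(a)=\widehat N(1/a)=0$ and
\[\widehat N(p\zeta)-\widehat N(\zeta/p)=\frac ap\,(\zeta-\zeta^{-1})\,\widehat M(\zeta).\]
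\end{lemma}

\begin{proof}
By linearity take $M=E^{pa}_k$ and $N=E^a_{k+1}$. The zeros are visible in \eqref{Ehat}, which also gives
\[\widehat N(p\zeta)=\frac{(1-apq^k\zeta)\bigl(1-a/(p\zeta)\bigr)}{1-q^{k+1}}\,\widehat M(\zeta).\]
Both $\widehat M$ and $\widehat N$ are symmetric under $\zeta\mapsto1/\zeta$, so replacing $\zeta$ by $1/\zeta$ in the fraction gives $\widehat N(\zeta/p)$. Subtracting proves the lemma.
\end{proof}

Summing over $\zeta=pq^j/a$ for $0\leq j\leq m$, we obtain
\begin{equation}\label{sum}
\widehat N\Bigl(\frac{q^{m+1}}{a}\Bigr)=\sum_{j=0}^m\bigl(q^j-a^2q^{-j-1}\bigr)\,\widehat M\Bigl(\frac{q^{j+1}}{pa}\Bigr).
\end{equation}

\begin{lemma}\label{lem:root}
Let $b_m(a)=a^{2m}q^{-m(m+1)}$. For $N\in\A_a$,
\[N_{00}=\sum_{m\geq0}\bigl(b_m(a)-b_{m+1}(a)\bigr)\,\widehat N(q^{m+1}/a).\]
\end{lemma}

\begin{proof}
Since $q>1$, the numbers $b_m(a)$ decay faster than any exponential, and all sums below converge absolutely. It suffices to show that the right side is $1$ for $N=E^a_k$. We use induction on $k$, for all $a$ at once. For $k=0$ the sum telescopes to $b_0(a)=1$. For $N=E^a_{k+1}$, substitute \eqref{sum} with $M=E^{pa}_k$ and sum over $m\geq j$ first. The result is
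\[\sum_{j\geq0}b_j(a)\bigl(q^j-a^2q^{-j-1}\bigr)\,\widehat M\Bigl(\frac{q^{j+1}}{pa}\Bigr).\]
Since $b_j(a)(q^j-a^2q^{-j-1})=b_j(pa)-b_{j+1}(pa)$, this is $1$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
Take $u_h=w_h=1$, with $t_h=s$ for even $h$ and $t_h=t$ for odd $h$. Then $q=st$, $a_h=\sqrt{t_h}$, and $z_{h+1}=q/z_h$, so Proposition~\ref{prop:commute} applies. For $k\equiv h\pmod 2$ let
\[G^h_\lambda(k)=\widehat{M^h_\lambda}\bigl(p^k/\sqrt s\bigr).\]
This is multiplicative under concatenation of paths. For $j\not\equiv h\pmod2$ and $\zeta=p^j/\sqrt s$,
\[
\frac{a_h}{p}(\zeta-\zeta^{-1})=
\begin{cases}p^{j-1}-sp^{-j-1}&\text{if $j$ is odd,}\\ p^j/s-p^{-j}&\text{if $j$ is even,}\end{cases}
\]
which is $\theta_{j-1}-\theta_j^{-1}$ in both cases. By Lemma~\ref{lem:diff}, $G^h_{\U\nu\rD}(0)=0$ for even $h$, and $G^h_{\U\nu\rD}(1)=0$ for odd $h$, because $p/\sqrt s=\sqrt t$. The same lemma then gives, for $k\geq1$,
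\[
G^h_{\U\nu\rD}(k)=\sum_{\substack{0<j<k\\ j\not\equiv k\ (\mathrm{mod}\ 2)}}\bigl(\theta_{j-1}-\theta_j^{-1}\bigr)\,G^{h+1}_\nu(j).
\]
By induction, $G^0_\lambda(k)$ is the sum of $\prod_{c\in P_\lambda}(\theta_{\pi(c)-1}-\theta_{\pi(c)}^{-1})$ over the maps $\pi$ of the theorem with $\pi(\hat0)=k$.

Now apply \eqref{corner} and Lemma~\ref{lem:root} with $a=\sqrt s$ and $k=2m+2$. Since $\theta_{2i-1}\theta_{2i}=q^{2i}/s$, we have $b_m(a)=1/(\theta_1\cdots\theta_{2m})$, and so
\[b_m(a)-b_{m+1}(a)=\frac{\theta_{k-1}-\theta_k^{-1}}{\theta_1\cdots\theta_{k-1}}.\]
This proves the first formula. The sum over $\pi$ converges absolutely, since for fixed $k$ there are polynomially many maps and each product is at most exponential in $k$. Setting $s=t$ gives the second formula. The left sides are polynomials, so they are determined by their values in the stated ranges.
\end{proof}

\section{Dyck tilings and the res statistic}\label{sec:res}

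Formula \eqref{des} comes from a bijection $\sigma\mapsto T=\DTR(\lambda,\sigma)$ from linear extensions to $\D(\lambda,*)$ with $\dis(T)=\des(\sigma)$ \cite[Section 2]{KMPW}. It builds $T$ by inserting the chords $c_1,\dots,c_n$ in turn. Inserting $c_{i+1}$ puts $\U\rD$ at the same place in the lower and upper paths. If $i$ is a descent, a ribbon of one-box tiles is then laid from the new peak to the column where the up step of $c_i$ ends. In the upper path, the ribbon reverses just the down step of $c_{i+1}$ and the up step of $c_i$. Hence
\begin{equation}\label{where}
\sum_h h\dis_h(T)=\frac12\sum_{i\in\DES(\sigma)}\bigl(h(c_i)+h(c_{i+1})\bigr).
\end{equation}
We also need the following formula \cite[Lemma 6.2]{KMPW}:
\begin{equation}\label{tilesDTR}
\tiles(T)=\sum_{i\in\DES(\sigma)}\bigl(\ell_i-r_{i+1}-2\,\#\{j>i+1:r_{i+1}<\ell_j<\ell_i\}\bigr).
\end{equation}

\begin{lemma}\label{lem:res}
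For every linear extension $\sigma$, we have $\res(\DTR(\lambda,\sigma))=\res(\sigma)$.
\end{lemma}

\begin{proof}
Fix a descent $i$. Since $c_{i+1}$ cannot enclose $c_i$, we have $r_{i+1}<\ell_i$. Let $A$ count the chords $c_j$ with $j<i$ that lie entirely between steps $r_{i+1}$ and $\ell_i$. Let $B$ and $C$ count the chords that strictly enclose exactly one of, respectively both of, $c_i$ and $c_{i+1}$. All these chords have index less than $i$, and the $i$th term of $\res(\sigma)$ is $A+B+C$.

The chords with exactly one step strictly between $r_{i+1}$ and $\ell_i$ are those counted by $B$. So the $i$th term of \eqref{tilesDTR} is $1+2A+B$. Also $h(c_i)+h(c_{i+1})=B+2C$. By \eqref{where}, the descent contributes $\frac12(2A+B)+\frac12(B+2C)=A+B+C$ to $\res(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
The first equality follows from Lemma~\ref{lem:res}. For the second, take $u_h=1$, $t_h=\sqrt q$, and $w_h=zq^{h-1/2}$. Then $W=z^{\dis}q^{\res}$, $q_h=q$, and $z_h=zq^h$, so Proposition~\ref{prop:commute} applies with $a_{h+1}=pa_h$. The quantity $G^h_\lambda(m)=\widehat{M^h_\lambda}(q^{m+1}/a_h)$ is multiplicative under concatenation, and \eqref{sum} reads
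\[G^h_{\U\nu\rD}(m)=\sum_{j=0}^m\bigl(q^j-zq^{h-j-1}\bigr)\,G^{h+1}_\nu(j).\]
So $G^0_\lambda(m)$ is the inner sum in the theorem. Now apply \eqref{corner} and Lemma~\ref{lem:root} with $a=\sqrt z$.
\end{proof}

\section{Classification of invariant weights}\label{sec:class}

We return to an arbitrary weight \eqref{W}. Fix a level $h$, and write
\[a=a_h,\qquad J=M^h_{\U\rD},\qquad \ai{i}=\sum_{j=0}^{i-1}u_h^{\,j}q_h^{\,i-1-j}.\]
By \eqref{rec}, $J$ is symmetric and tridiagonal, with $J_{ii}=\ai{i+1}+a^2\ai{i}$ and $J_{i,i+1}=a\ai{i+1}>0$.

\begin{lemma}\label{lem:poly}
If $W$ is invariant, then $M^h_\nu$ is a polynomial in $J$ for every Dyck path $\nu$.
\end{lemma}

\begin{proof}
Let $K=M^h_\nu$, and let $e$ be the unit vector with index $0$. By Lemma~\ref{lem:rec} and \eqref{corner}, the total weight of the tilings above $\U^h(\U\rD)^k\,\nu\,(\U\rD)^l\rD^h$ is $e^{\mathsf T}(J^k*K*J^l)e$. By invariance this depends only on $k+l$. Therefore
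\[(J^ke)^{\mathsf T}(J*K-K*J)(J^le)=0\qquad\text{for all }k,l\geq0.\]
The vectors $J^le$ span all vectors of finite support, so $K$ commutes with $J$. Choose a polynomial $f$ with $Ke=f(J)e$. Then $K$ and $f(J)$ agree on every $J^le$, so they are equal.
\end{proof}

Suppose that $K=\gamma(J^n+\kappa J^{n-1}+\cdots)$ with $\gamma\neq0$ and $n\geq1$. Then $K$ has bandwidth $n$, and its two outermost diagonals are
\begin{align}
K_{i,i+n}&=\gamma a^n\ai{i+1}\cdots\ai{i+n},\label{diag1}\\
K_{i,i+n-1}&=\gamma a^{n-1}\ai{i+1}\cdots\ai{i+n-1}\Bigl(\kappa+\sum_{j=i}^{i+n-1}J_{jj}\Bigr).\label{diag2}
\end{align}
By \eqref{diag1} and the $q$-binomial theorem,
\begin{equation}\label{poles}
\sum_{i\geq0}K_{i,i+n}v^i=\frac{K_{0n}}{\prod_{k=0}^n(1-u_h^{n-k}q_h^kv)}.
\end{equation}
We apply this to chains. By \eqref{rec},
\[
M^h_{\U^n\rD^n}=\frac{\prod_{k=1}^n(1+\alpha_kx)(1+\alpha_ky)}{\prod_{k=0}^n(1-\beta_kxy)},\qquad
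\begin{aligned}\alpha_k&=p_h\cdots p_{h+k-2}\,a_{h+k-1},\\ \beta_k&=q_h\cdots q_{h+k-1}\,u_{h+k}\cdots u_{h+n-1}.\end{aligned}
\]

\begin{lemma}\label{lem:chain}
If $W$ is invariant and $n\geq1$, then $\beta_0,\dots,\beta_n$ is a rearrangement of the numbers $u_h^{n-k}q_h^k$, $0\leq k\leq n$. Moreover, writing $M^h_{\U^n\rD^n}=\gamma(J^n+\kappa J^{n-1}+\cdots)$, we have
\begin{equation}\label{const}
\ai{i+n}\sum_{k=1}^n\alpha_k^{-1}+\ai{i}\sum_{k=1}^n\alpha_k-\frac1a\sum_{j=i}^{i+n-1}J_{jj}=\frac\kappa a\qquad\text{for all }i\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $K=M^h_{\U^n\rD^n}$ has bandwidth exactly $n$, so by Lemma~\ref{lem:poly} it is a polynomial of degree $n$ in $J$. Let $H_i$ be the coefficient of $v^i$ in $\prod_k(1-\beta_kv)^{-1}$, with $H_{-1}=0$. Extracting coefficients from $K(x,y)$ gives
\[
K_{i,i+n}=\alpha_1\cdots\alpha_nH_i,\qquad
K_{i,i+n-1}=\alpha_1\cdots\alpha_n\Bigl(H_i\sum_k\alpha_k^{-1}+H_{i-1}\sum_k\alpha_k\Bigr).
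\]
The first claim now follows from \eqref{poles}. By \eqref{diag1}, $H_{i-1}/H_i=\ai{i}/\ai{i+n}$. Comparing the ratio $K_{i,i+n-1}/K_{i,i+n}$ with its value from \eqref{diag1} and \eqref{diag2} gives \eqref{const}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We first show that the conditions are sufficient. Case (i) is Proposition~\ref{prop:commute}. By Lemma~\ref{lem:local}, $W$ depends only on the numbers $u_h,q_h,z_h$. So in case (ii) with $z_0=u$ we have $W=u^{\art}$, which is invariant by \eqref{hook}.

It remains to check that replacing $a=a_0$ by $1/a$ preserves invariance. Let $S$ be the matrix with $S_{i+1,i}=1$ and all other entries $0$. By \eqref{rec},
\[M^0_{\U\nu\rD}=(\one+aS)*R_\nu*(\one+aS^{\mathsf T}),\]
where $R_\nu$ does not involve $a$. Row $0$ of $S$ vanishes, so for $\lambda=\U\nu_1\rD\cdots\U\nu_r\rD$,
\[(M^0_\lambda)_{00}=(R_{\nu_1}*B*R_{\nu_2}*\dots*B*R_{\nu_r})_{00},\]
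where $B=(\one+aS^{\mathsf T})*(\one+aS)=(1+a^2)\one+a(S+S^{\mathsf T})$. The replacement multiplies $B$ by $a^{-2}$, and hence the total weight by $a^{-2(r-1)}$. Since $r$ is determined by $P_\lambda$, invariance is preserved.

Conversely, suppose that $W$ is invariant. Put $\rho_h=\log(q_h/u_h)$, so that $\log(\beta_k/\beta_0)=\rho_h+\dots+\rho_{h+k-1}$. By Lemma~\ref{lem:chain}, these partial sums for $0\leq k\leq n$ form, in some order, an arithmetic progression with difference $\rho_h$. Taking $n=2$ gives $\rho_{h+1}\in\{\rho_h,-2\rho_h\}$ for every $h$. If $\rho_{h+1}=-2\rho_h\neq0$, then $\rho_{h+2}\in\{-2\rho_h,4\rho_h\}$, and the partial sums for $n=3$ are $0,\rho_h,-\rho_h,\pm3\rho_h$, which is impossible. So $\rho_h$ is constant. For $n=2$ the lemma also gives $\beta_0\beta_1\beta_2=u_h^3q_h^3$, which now says $u_{h+1}=u_h$. Thus $u_h=u$ and $q_h=q=p^2$ are constant.

Next take $n=2$ in \eqref{const}. Write $b=pa_{h+1}$, and let $\kappa_h$ be the corresponding value of $\kappa$. We get
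\begin{equation}\label{three}
\ai{i+2}-(ab+b/a)\ai{i+1}+b^2\ai{i}=\kappa_hb/a\qquad\text{for all }i\geq0.
\end{equation}
The minimal linear recurrence of the sequence $\ai{i}$ has characteristic polynomial $(X-u)(X-q)$, also when $u=q$. Hence
\begin{equation}\label{divides}
(X-u)(X-q)\quad\text{divides}\quad(X-1)(X-ab)(X-b/a).
\end{equation}
There are three cases.

\medskip\noindent\emph{Case 1: $u=1$.} Then $q=ab$ or $q=b/a$, that is, $z_{h+1}=q/z_h$ or $z_{h+1}=qz_h$. This is (i).

\medskip\noindent\emph{Case 2: $u\neq1$ and $q\neq1$.} Then $\{u,q\}=\{ab,b/a\}$ as multisets. Taking the product and the ratio gives $z_{h+1}=u$ and $z_h=(q/u)^{\pm1}$ for all $h\geq0$. At $h=1$ this says $u=(q/u)^{\pm1}$, and since $q\neq1$ we get $q=u^2$. This is (ii).

\medskip\noindent\emph{Case 3: $u\neq1$ and $q=1$.} We show that this cannot occur. With $J'=M^{h+1}_{\U\rD}$, write
\[M^{h+1}_{\U\U\rD\rD}=\gamma\bigl(M^{h+1}_{\U\rD\U\rD}+\kappa_{h+1}J'+\kappa'\one\bigr),\qquad\gamma\neq0.\]
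Multiply these series by $(1+ax)(1+ay)/(1-u^3xy)$. By \eqref{rec}, the two transfer matrices of order $2$ become $M^h_{\U\U\U\rD\rD\rD}$ and $M^h_{\U\U\rD\U\rD\rD}$. So by Lemma~\ref{lem:poly},
\[K(x,y)=\frac{(1+ax)(1+ay)}{1-u^3xy}\Bigl(\kappa_{h+1}J'(x,y)+\frac{\kappa'}{1-xy}\Bigr)\]
is a polynomial in $J$. It has bandwidth at most $2$, and
\[\sum_iK_{i,i+2}v^i=\frac{\kappa_{h+1}\,a\,a_{h+1}}{(1-u^3v)(1-uv)(1-v)}.\]
As $u^3\neq u^2$, this contradicts \eqref{poles} unless $\kappa_{h+1}=0$. For $h\geq1$ the right side of \eqref{three} therefore vanishes, which forces $b^2=uq$. So $a_h=\sqrt u$ for all $h\geq2$.

Finally take $h=2$ and $n=3$ in \eqref{const}. Here $\alpha_1=\alpha_2=\alpha_3=a=\sqrt u$ and $\ai{i}=(u^i-1)/(u-1)$. The left side is a constant plus
\[\frac{a\,u^i}{u-1}\bigl(3u^2+3-2(1+u+u^2)\bigr)=a(u-1)u^i,\]
which depends on $i$. This contradiction completes the proof.
\end{proof}

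\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The statistics $\art$, $\tiles$, and $\dis$ are invariant by \eqref{hook} and Theorems~\ref{thm:tiles} and~\ref{thm:res}. Conversely, write the combination as $f=\alpha\art+\beta\tiles+\gamma\dis$. If $f$ is invariant, then so is the weight $\exp f$, which has
\[\log u=\alpha,\qquad\log q=2\alpha+2\beta,\qquad\log z_h=\alpha+\beta+\gamma.\]
Case (i) of Theorem~\ref{thm:class} gives $\alpha=0$ and $\beta\gamma=0$. Case (ii) gives $\beta=\gamma=0$.
\end{proof}

We do not know a direct bijection that preserves the number of tiles when two sibling subtrees are exchanged. Proposition~\ref{prop:commute} shows that one exists even with the numbers of boxes prescribed in the two columns that bound the exchanged part of the path.

\end{document}
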